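\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Azimuthal Interference and the Reach for Transverse Higgs-Pair Couplings\\ in Vector-Boson Fusion at a 100 TeV Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sensitivity of Higgs-pair production in vector-boson fusion to the operator $h^2W^a_{\mu\nu}W^{a,\mu\nu}$. Its interference with the Standard Model (SM) survives in the azimuthal angles of the tagging jets relative to the Higgs pair. At tree level and leading power, we prove a lower bound on the expected discovery significance which is independent of the SM Higgs-pair rate, the parton densities and the Higgs-pair mass spectrum. For an efficiency that is flat in the azimuths and in the jet energy fractions, it reads $Z\ge N_2/\sqrt{N_2+9N_B}$. Here $N_2$ is the yield quadratic in the coupling and $N_B$ is the reducible background. With the event yields of Kilian et al., the $5\sigma$ reach at 100 TeV improves from $|g_{V,b2}|=0.003$ to $0.0016$ under these assumptions, and the associated unitarity scale from 27 TeV to 36 TeV. We also give an asymmetry that determines the sign of the coupling, which their fit left open.
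\end{abstract}

\section{Introduction}

Since the discovery of the Higgs boson~\cite{ATLAS,CMS}, its couplings to $W$ and $Z$ bosons have been measured with increasing precision. Much less is known about the couplings of two Higgs bosons to these particles. They are probed by vector-boson fusion (VBF), $pp\to hhjj$, where two forward jets accompany the Higgs pair.

We use the effective Lagrangian of Refs.~\cite{K1,K2}. The relevant terms are
\begin{equation}
\mathcal L\supset g_{V,a2}\frac{h^2}{v^2}\Big(m_W^2W^+_\mu W^{-\mu}+\frac{m_Z^2}{2}Z_\mu Z^\mu\Big)
-g_{V,b2}\frac{h^2}{2v^2}\Big(W^+_{\mu\nu}W^{-\mu\nu}+\frac12Z_{\mu\nu}Z^{\mu\nu}\Big).
\label{lag}
\end{equation}
In the SM, $g_{V,a2}=1$ and $g_{V,b2}=0$. We write $g\equiv g_{V,b2}$. Until Sec.~\ref{sec:two}, all other couplings take their SM values.

The coupling $g_{V,a2}$ has been studied in detail, including fits to the Higgs-pair mass~\cite{Bishara}, QCD corrections~\cite{Braun} and unitarity limits~\cite{Dobado}. Operators of dimension six and eight are treated in Ref.~\cite{Dedes}. For $g$, the strongest hadron-collider projection known to us is that of Kilian, Sun, Yan, Zhao and Zhao~\cite{K2}. They count events with two highly boosted Higgs bosons and find a $5\sigma$ excess for $|g|>0.003$ at 100 TeV with 30~ab$^{-1}$. Their only remaining background is SM Higgs-pair production. They also fit the azimuthal separation of the jets, and conclude that the sign of $g$ cannot be determined.

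Azimuthal correlations of the tagging jets are a standard probe of the $hVV$ vertex~\cite{Plehn,Hankele,Hagiwara}. For Higgs pairs without the coupling $g$, they were computed in Ref.~\cite{Nakamura}. The use of azimuthal angles to recover the interference of different helicities was developed for dibosons~\cite{Azatov,Panico} and later applied to fusion processes~\cite{Hwang,Ruhdorfer}. Sorting events by the sign of the interference was advocated in Ref.~\cite{Degrande}. It is also known that the sensitivity of a small interference is governed by the square of the weaker amplitude~\cite{Rosner}, and the Fisher information quantifies this sensitivity~\cite{Brehmer}. We use all of these ideas.

They do not by themselves give a discovery reach. The sum over unobserved helicities and over $W$ and $Z$ exchange dilutes the interference. Moreover, the linear approximation in $g$ fails in the high-mass tail, where the linear and quadratic terms can cancel. In this work we control both effects and obtain a lower bound on the significance for every value of $g$. The bound needs no differential distribution as input, so it can be evaluated from published yields. We perform no new simulation.

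Section~\ref{sec:sm} derives the SM amplitude at high energy. Section~\ref{sec:bsm} adds the transverse coupling, proves the bound and applies it to a 100 TeV collider. Section~\ref{sec:two} treats the two-parameter problem and the sign of $g$. Section~\ref{sec:conc} discusses the results and their limitations.

\section{Higgs pair production in the Standard Model at high energy}
\label{sec:sm}

\subsection{Kinematics and quark currents}

We consider $q(p_1)\,q(p_2)\to q(p_3)\,q(p_4)\,h(k_1)\,h(k_2)$, where $q$ is any massless quark or antiquark. As usual in VBF, we keep the fusion diagrams and neglect the interference with diagrams in which the two jets are exchanged. The fusing bosons $V=W,Z$ have momenta $q_1=p_1-p_3$ and $q_2=p_2-p_4$. We define
\begin{gather}
Q_i^2=-q_i^2,\qquad \hat s=2p_1\cdot p_2,\qquad s=m_{hh}^2,\qquad t=(q_1-k_1)^2,\qquad u=(q_1-k_2)^2,\nonumber\\
z_1=\frac{p_3\cdot p_2}{p_1\cdot p_2},\qquad z_2=\frac{p_4\cdot p_1}{p_1\cdot p_2},\qquad x_i=1-z_i .
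\end{gather}
The jets have azimuths $\phi_1$ and $\phi_2$, measured in the same sense around the beam axis. The direction of a Higgs boson in the pair rest frame is $(\theta,\phi_h)$, and $k_T=\frac12\sqrt s\sin\theta$.

We work at leading power in $Q_i/k_T$ and $m_h/k_T$, with the full dependence on $z_i$ and on $Q_i/m_V$. This is the regime of the effective $W$ approximation~\cite{Dawson}, except that we keep the interference between boson helicities. In this limit $s=x_1x_2\hat s$ and $tu=sk_T^2$. Since $d^3p_3/E_3=\frac12dz_1\,dQ_1^2\,d\phi_1$, phase space is uniform in $z_i$, $Q_i^2$, $\phi_i$, $\cos\theta$ and $\phi_h$. The azimuths will enter only through
\begin{equation}
\Delta=\phi_1-\phi_2,\qquad \Sigma=\phi_1+\phi_2-2\phi_h .
\end{equation}
These two angles are uniform and independent under the phase-space measure. The angle $\Sigma$ does not depend on which Higgs boson is used.

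Let $e_i$ be the transverse unit vector along jet $i$, and let $\tilde e_i$ be the same vector rotated by $90^\circ$. Up to a phase, the quark currents are
\begin{equation}
J_i=2\sqrt{z_i}\,p_i+Q_i\,(e_i+i\sigma_i\tilde e_i),
\end{equation}
where $\sigma_i=\pm1$ labels the spin along the beam axis. Inserting $q_1=x_1p_1-\sqrt{z_1}Q_1e_1-Q_1^2p_2/\hat s$ gives
\begin{equation}
x_1J_1=2\sqrt{z_1}\,q_1+Q_1\epsilon_1+2\sqrt{z_1}\,\frac{Q_1^2}{\hat s}\,p_2,\qquad
\epsilon_i=(1+z_i)e_i+i\sigma_i(1-z_i)\tilde e_i ,
\label{current}
\end{equation}
and likewise for $J_2$. The term proportional to $p_2$ is power suppressed.

\subsection{The fusion amplitude}

Apart from the quark couplings and the propagators $(Q_i^2+m_V^2)^{-1}$, the sum of the four SM diagrams is $(2m_V^2/v^2)J_{1\mu}H^{\mu\nu}J_{2\nu}$, with
\begin{equation}
H^{\mu\nu}=\eta^{\mu\nu}\Big[1+\frac{3m_h^2}{s-m_h^2}+\frac{2m_V^2}{t-m_V^2}+\frac{2m_V^2}{u-m_V^2}\Big]
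+\frac{E_t^{\mu\nu}}{t-m_V^2}+\frac{E_u^{\mu\nu}}{u-m_V^2}.
\end{equation}
Here $E_t^{\mu\nu}=\frac12(2k_1-q_1)^\mu(2k_2-q_2)^\nu$, and $E_u$ follows from $k_1\leftrightarrow k_2$. We have used $q_i\cdot J_i=0$.

To make the gauge cancellation explicit, we write $H=H_0+H_1$ with
\begin{equation}
H_0^{\mu\nu}=\eta^{\mu\nu}+\frac{E_t^{\mu\nu}}{t-m_h^2}+\frac{E_u^{\mu\nu}}{u-m_h^2}.
\end{equation}
Because $q_1\cdot(2k_1-q_1)=q_2\cdot(2k_2-q_2)=m_h^2-t$, the tensor $H_0$ is exactly transverse to $q_1^\mu$ and $q_2^\nu$. Only the terms $Q_i\epsilon_i$ of \eqref{current} therefore contribute to it. The remainder $H_1$ is of order $m_V^2/k_T^2$, so it contributes at leading power only when contracted with both $q_i$.

With the $x$ axis along $\phi_h$, and using $1/t+1/u=-1/k_T^2$, we find
\begin{align}
\epsilon_1H_0\epsilon_2&=\epsilon_{1x}\epsilon_{2x}-\epsilon_{1y}\epsilon_{2y},\label{tt}\\
q_1H_1q_2&=\frac s2\Big[\frac{3m_h^2}{s}-\frac{2m_V^2}{k_T^2}\Big]+m_V^2-m_h^2=-\frac{K_V}{2},\qquad
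K_V=\Big(\frac{8}{\sin^2\theta}-2\Big)m_V^2-m_h^2 .\label{ll}
\end{align}
As a check, $K_W/v^2$ is the Goldstone amplitude for $\pi^+\pi^-\to hh$.

\section{Higgs pair production with the transverse coupling}
\label{sec:bsm}

\subsection{Event distribution}

The coupling $g$ adds the term $g\,(q_1\cdot q_2\,\eta^{\mu\nu}-q_2^\mu q_1^\nu)$ to $m_V^2H^{\mu\nu}$. This tensor is transverse, and its contraction with $\epsilon_1$ and $\epsilon_2$ is $-\frac12gs\,(\epsilon_{1x}\epsilon_{2x}+\epsilon_{1y}\epsilon_{2y})$. Both contractions are evaluated with
\begin{equation}
\epsilon_{ix}\pm i\epsilon_{iy}=\big[(1+z_i)\mp\sigma_i(1-z_i)\big]e^{\pm i(\phi_i-\phi_h)}.
\end{equation}
Set $\sigma=\sigma_1\sigma_2$. For $\sigma_1=-1$, the full contraction with the currents is $2m_W^2Q_1Q_2/(x_1x_2)$ times
\begin{equation}
\mathcal M=\mu_V\,T_\sigma(\Sigma)-\nu_VL-\rho\,T_{-\sigma}(\Delta).
\label{amp}
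\end{equation}
For $\sigma_1=+1$ it is the complex conjugate. We have introduced
\begin{gather}
T_+(\phi)=e^{i\phi}+z_1z_2e^{-i\phi},\qquad T_-(\phi)=z_2e^{i\phi}+z_1e^{-i\phi},\nonumber\\
\rho=\frac{gs}{2m_W^2},\qquad L=\frac{\sqrt{z_1z_2}\,K_W}{Q_1Q_2},\qquad
\mu_V=\frac{m_V^2}{m_W^2},\qquad \nu_V=\mu_V\frac{K_V}{K_W}.
\end{gather}
The three terms of \eqref{amp} are the transverse SM amplitude, the longitudinal SM amplitude and the new amplitude. The ratio $K_Z/K_W$ is largest at $\theta=\pi/2$, where it equals $1.48$. With $\mu_Z=1.29$, this gives for all angles
\begin{equation}
1\le\mu_V\le\tfrac43,\qquad 1\le\nu_V\le2 .
\label{range}
\end{equation}

We write $T_\sigma=R_\sigma\cos\phi+iI_\sigma\sin\phi$ and $U_\sigma=\frac12(R_\sigma^2+I_\sigma^2)$, so that
\begin{equation}
R_+=1+z_1z_2,\quad R_-=z_1+z_2,\quad U_+=1+z_1^2z_2^2,\quad U_-=z_1^2+z_2^2 .
\end{equation}
With $\Pi=U_++U_-=(1+z_1^2)(1+z_2^2)$, we also define
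\begin{equation}
D=\frac{R_+R_-}{\Pi}=\frac{z_1}{1+z_1^2}+\frac{z_2}{1+z_2^2}\le1 .
\end{equation}
This is the mean degree of linear polarization of the two transverse bosons.

Let $\xi$ collect the two parton momentum fractions, $z_i$, $Q_i^2$ and $\cos\theta$. All of them can be reconstructed from the jets and the Higgs bosons. We make the following assumption.
\begin{itemize}
\item[(A)] The events follow the leading-power amplitude \eqref{amp}, the kinematics is measured exactly, and the efficiency $\varepsilon(\xi)$ does not depend on the azimuths.
\end{itemize}
The expected event density with respect to $d\xi\,d\Delta\,d\Sigma/(2\pi)^2$ is then
\begin{equation}
f_g=\sum w\,\big|\mu\,T_\sigma(\Sigma)-\nu L-\rho\,T_{-\sigma}(\Delta)\big|^2,\qquad
w=\frac{\varepsilon(\xi)\,\hat w}{x_1^2x_2^2}.
\label{density}
\end{equation}
The sum runs over the four unobserved classes $(V,\sigma)$, and we suppress the class labels. The factor $\hat w\ge0$ contains the luminosity, couplings, propagators and parton densities. It does not depend on $z_i$ or on the azimuths.

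The azimuthal average of \eqref{density} is $n_0+n_2$, where
\begin{equation}
n_0=n_T+n_L,\quad n_T=\sum w\mu^2U_\sigma,\quad n_L=L^2\sum w\nu^2,\quad
n_2=\rho^2\,\overline U,\quad \overline U=\sum wU_{-\sigma}.
\end{equation}
The SM yield is $N_0=\int d\xi\,n_0$, and the quadratic yield is $N_2=\int d\xi\,n_2\propto g^2$. The term linear in $g$ averages to zero, so a counting experiment sees only $N_2$ on top of $N_0$.

\subsection{A folded azimuthal angle}
\label{sec:fold}

The linear term in \eqref{density} is $-2\rho X(\Sigma)\cos\Delta$ plus a multiple of $\sin\Sigma\sin\Delta$, where
\begin{equation}
X(\Sigma)=X_T\cos\Sigma-X_L,\qquad X_T=R_+R_-\sum w\mu,\qquad X_L=L\sum w\nu R_{-\sigma}.
\end{equation}
We define the folded angle
\begin{equation}
\psi=\Delta\quad\text{if } X(\Sigma)<0,\qquad\qquad \psi=\Delta+\pi\quad\text{otherwise}.
\end{equation}
This definition does not involve $g$. Since $X$ is even in $\Sigma$, the $\sin\Sigma$ term drops out of the distribution of $\psi$. Denoting angular averages by brackets, we obtain
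\begin{gather}
f_g(\psi)=n_0+2C\cos\psi+b(\psi),\qquad C=\rho\,\av{|X|},\nonumber\\
b(\psi)=\rho^2\sum w\big(R_{-\sigma}^2\cos^2\psi+I_{-\sigma}^2\sin^2\psi\big),\qquad \av b=n_2 .
\label{folded}
\end{gather}

The modulation cannot be washed out by the sum over classes. For all weights $w\ge0$ and all $L$,
\begin{equation}
\boxed{\;C^2\ge D^2n_0n_2\;}
\label{coherence}
\end{equation}
We prove this in three steps. The first two use $2\sqrt{AB}\le\beta A+B/\beta$ for $\beta>0$.

\paragraph{Transverse part.}
Take $\beta=\sqrt3/2$. By \eqref{range}, both $\beta\mu$ and $1/(\beta\mu)$ are at most $2/\sqrt3$. Hence
\begin{equation}
2\sqrt{n_T\overline U}\le\sum w\mu\Big(\beta\mu\,U_\sigma+\frac{U_{-\sigma}}{\beta\mu}\Big)
\le\frac{2}{\sqrt3}\,\Pi\sum w\mu=\frac{2X_T}{\sqrt3\,D},
\end{equation}
which gives
\begin{equation}
X_T^2\ge3D^2n_T\overline U .
\label{XT}
\end{equation}

\paragraph{Longitudinal part.}
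Take $\beta=\sqrt\Pi/2$. In each class set $k^2=\nu^2/2\in[\frac12,2]$ and $y=U_\sigma/\Pi\in[0,1]$. From $R_\sigma^2\le2U_\sigma$ and $R_{-\sigma}/D=\Pi/R_\sigma$ we get $\sqrt{\Pi/2}\le\sqrt y\,R_{-\sigma}/D$. Therefore
\begin{equation}
2\Big(\overline U\sum w\nu^2\Big)^{1/2}\le\sum w\nu\sqrt{\frac\Pi2}\;\frac{k^2+2-2y}{k}
\le\frac1D\sum w\nu R_{-\sigma}\,\frac{\sqrt y\,(k^2+2-2y)}{k}.
\end{equation}
The last fraction is largest at $y=(k^2+2)/6$, where its square is $2(k^2+2)^3/(27k^2)$. This expression is convex in $k^2$, and it equals $125/54$ and $64/27$ at the two endpoints. It is thus at most $64/27$, and
\begin{equation}
X_L^2\ge\tfrac{27}{16}D^2n_L\overline U .
\label{XL}
\end{equation}

\paragraph{Angular average.}
Let $E(r)=\av{|\cos\Sigma-r|}$. We claim that
\begin{equation}
E(r)^2\ge\tfrac13+\tfrac35r^2 .
\label{Eineq}
\end{equation}
For $|r|\ge1$ this follows from $E=|r|$. For $|r|<1$ we have $E(0)=2/\pi$, $E'(0)=0$ and $E''=\frac2\pi(1-r^2)^{-1/2}\ge\frac2\pi(1+\frac12r^2)$. Integrating twice and squaring gives $E^2\ge\frac4{\pi^2}(1+r^2+\frac13r^4)$. The difference between this and the right-hand side of \eqref{Eineq} is a quadratic polynomial in $r^2$ with discriminant
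\[
\Big(\frac35-\frac4{\pi^2}\Big)^2-\frac{16}{3\pi^2}\Big(\frac4{\pi^2}-\frac13\Big)=0.0379-0.0389<0 .
\]
It is therefore positive, which proves \eqref{Eineq}.

Combining \eqref{XT}, \eqref{XL} and \eqref{Eineq}, we get
\[
\av{|X|}^2\ge\tfrac13X_T^2+\tfrac35X_L^2\ge D^2\,\overline U\big(n_T+\tfrac{81}{80}n_L\big).
\]
Multiplication by $\rho^2$ proves \eqref{coherence}.

We will also need a bound on $b(\psi)$. The inequalities $R_\sigma^2\le2U_\sigma$ and $4U_+U_-\le\Pi^2$ imply $R_{-\sigma}^2=D^2\Pi^2/R_\sigma^2\ge2D^2U_{-\sigma}$. Hence
\begin{equation}
b(\psi)\ge2D^2n_2\cos^2\psi .
\label{blower}
\end{equation}

\subsection{Lower bounds on the significance}

We allow for a known reducible background with density $n_B(\xi)$ and total yield $N_B$. We take it to be uniform in $\Delta$ at fixed $\xi$ and $\Sigma$, and add it to $f_g$. The expected significances of the likelihood-ratio test, for discovery and for exclusion, are given by the Asimov formulae~\cite{Cowan}
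\begin{equation}
Z^2=2\int d\xi\,\av{F(f_g,f_0)},\qquad Z_{\rm ex}^2=2\int d\xi\,\av{F(f_0,f_g)},\qquad
F(x,y)=x\ln\frac xy-x+y .
\end{equation}
The function $F$ is jointly convex and homogeneous of degree one. Merging regions of phase space can therefore only lower these quantities, and it suffices to bound them for the distribution \eqref{folded}.

Define $N_D=\int d\xi\,D^2n_2$. Our main result is that, under assumption (A) and for every real $g$,
\begin{equation}
\boxed{\;Z^2\ge\frac95\,\frac{N_D^2}{N_D+5N_B}\;}\qquad\text{and}\qquad
Z_{\rm ex}^2\ge N_D\quad\text{if } N_B=0 .
\label{main}
\end{equation}
The SM yield $N_0$ does not appear. The proof starts from an inequality for two bins.

\paragraph{Two bins.}
Let $a>0$, $b\ge2c^2/a$ and $f_\pm=a+b\pm2c$. Then
\begin{equation}
\frac12\sum_\pm F(f_\pm,a)\ge\frac95\,\frac{c^2}{a},\qquad
\frac12\sum_\pm F(a,f_\pm)\ge\frac{c^2}{a}.
\label{twobin}
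\end{equation}
By homogeneity we may set $a=1$. The derivative of the first average with respect to $b$ is $\frac12\ln[(1+b)^2-4c^2]\ge0$, so it suffices to take $b=2c^2$. With $y=2c/(1+b)$, this average is
\[
(1+b)\ln(1+b)-b+(1+b)\Big(\frac{y^2}{2}+\frac{y^4}{12}+\dots\Big),
\]
where all omitted terms are positive. Put $\tau=b/(1+b)$ and use $\ln(1+b)\ge\tau+\frac{\tau^2}2+\frac{\tau^3}3+\frac{\tau^4}4$. The average divided by $b$ is then at least
\[
1-\frac\tau6-\frac{\tau^2}3+\frac{7\tau^3}{12}.
\]
On $[0,1]$ this cubic has its minimum at $\tau=(4+\sqrt{58})/21$, where it equals $0.9045>9/10$. This proves the first inequality.

For the second, write $2c^2=(1-\vartheta)b$ with $0\le\vartheta\le1$. The average equals $b-\frac12\ln(1+2\vartheta b+b^2)$, so we need $e^{(1+\vartheta)b}\ge1+2\vartheta b+b^2$. Since $e^{(1+\vartheta)b}\ge e^b+\vartheta b(1+b)$, it is enough that $e^b-1-b^2\ge\vartheta b(1-b)$. This follows from $e^b\ge1+b$ for $b\le1$, and from $e^b\ge1+b^2$ for $b\ge1$.

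\paragraph{Fixed $\xi$.}
We pair the angles $\psi$ and $\psi+\pi$ in \eqref{folded} and set $a=n_0+n_B$. By convexity, the pair averages do not increase when $|C|$ is lowered to the value $D\sqrt{n_0n_2}$ guaranteed by \eqref{coherence}. With $c=D\sqrt{n_0n_2}\cos\psi$, Eq.~\eqref{blower} gives $b(\psi)\ge2c^2/a$. We can thus apply \eqref{twobin} and average over $\psi$:
\begin{equation}
\frac{dZ^2}{d\xi}\ge\frac95D^2n_2\,\frac{n_0}{n_0+n_B},\qquad
\frac{dZ_{\rm ex}^2}{d\xi}\ge D^2n_2\,\frac{n_0}{n_0+n_B}.
\label{local}
\end{equation}
For $n_B=0$, integration over $\xi$ proves both statements in \eqref{main}.

\paragraph{Reducible background.}
If $n_0\ge n_2/5$, the last factor in \eqref{local} is at least $n_2/(n_2+5n_B)$. If $n_0<n_2/5$, we merge all angles instead. The standard inequality $2F(a+n,a)\ge n^2/(a+n/3)$ then gives $dZ^2/d\xi\ge\frac{15}8n_2^2/(n_2+5n_B)$. Since $D\le1$, in both cases
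\begin{equation}
\frac{dZ^2}{d\xi}\ge\frac95\,\frac{(D^2n_2)^2}{D^2n_2+5n_B}.
\end{equation}
The Cauchy--Schwarz inequality in $\xi$ completes the proof of \eqref{main}.

\paragraph{Average over the energy fractions.}
To express $N_D$ through $N_2$, we add a second assumption.
\begin{itemize}
\item[(B)] The efficiency does not depend on $z_1$ and $z_2$ when the other components of $\xi$ are fixed.
\end{itemize}
The factor $(x_1x_2)^2$ in $\rho^2$ cancels the denominator of $w$. Each class in $n_2$ therefore depends on $z_i$ only through $U_+$ or $U_-$, whatever the parton densities are. On the unit square,
\begin{align}
\int U_+&=\frac{10}9,&\int U_+D^2&=\frac13+\frac{(\ln2)^2+(1-\ln2)^2}{2}=0.6206,\nonumber\\
\int U_-&=\frac23,&\int U_-D^2&=\frac73-\frac{2\pi}3+(1-\ln2)\ln2=0.4516 .
\end{align}
The two ratios are $0.5586$ and $0.677$, and both exceed $5/9$. Thus $N_D\ge\frac59N_2$, and \eqref{main} becomes
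\begin{equation}
\boxed{\;Z\ge\frac{N_2}{\sqrt{N_2+9N_B}}\;}\qquad\text{and}\qquad
Z_{\rm ex}^2\ge\frac59N_2\quad\text{if } N_B=0 .
\label{flat}
\end{equation}
A counting experiment has $Z\simeq N_2/\sqrt{N_0+N_B}$. For $N_B=0$, by contrast, 25 quadratic events suffice for $5\sigma$, however many SM Higgs pairs pass the selection.

The bound is within a factor of two in $Z$ of the best one that can hold uniformly in $N_0$. Indeed, for $g\to0$ at fixed $N_2$, the significance tends to its linearized value. The Cauchy--Schwarz bound on the interference~\cite{Fichet} limits this value to $2\sqrt{N_2}$.

The quantity $Z$ also has an exact meaning at small event numbers. Let $\ell$ be the log-likelihood ratio. Under the SM, $e^\ell$ has mean one, so Markov's inequality bounds the $p$-value by $e^{-\ell}$. Under the coupling $g$, the mean of $\ell$ is $Z^2/2$. The geometric mean of the $p$-value is therefore at most $e^{-Z^2/2}$. It lies below the $5\sigma$ value $2.87\times10^{-7}$ once $Z^2\ge30.2$.

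\subsection{Discovery reach and unitarity scale at 100 TeV}

We normalize to the sample of Ref.~\cite{K2} with two boosted Higgs bosons, after the decision-tree cut, at 30~ab$^{-1}$. Table~7 of that paper gives $N_0=298$ and $N_B=0$. Its Table~14 gives a $5\sigma$ excess at $g_\pm=\pm0.003$, which we read as referring to this sample.

If the required excess is $N_*$ events, the product of the two roots fixes the quadratic yield to $N_2=N_*g^2/|g_+g_-|$, whatever the linear term is. The text of Ref.~\cite{K2} does not state $N_*$. The criterion $S/\sqrt B$ gives $N_*=86.3$, and $S/\sqrt{S+B}$ gives $N_*=100$. We take the smaller value, which yields the smaller improvement:
\begin{equation}
N_2=86.3\,\Big(\frac{g}{0.003}\Big)^2 .
\end{equation}
To convert a coupling into a scale, we saturate the two-body unitarity bound used in Refs.~\cite{K1,K2},
\begin{equation}
\frac{\Lambda_{UV}^4\,g^2}{2^9\pi^2v^4}\le\frac14,\qquad\text{i.e.}\qquad
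\Lambda_{UV}\le\frac{1.47~\text{TeV}}{\sqrt{|g|}} .
\label{unit}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Test & Counting, $|g|$ & Sufficient $N_2$ & Eq.~\eqref{flat}, $|g|$ & $\Lambda_{UV}$ (TeV)\\
\hline
$5\sigma$, $N_B=0$ & 0.003~\cite{K2} & 25 & 0.0016 & 36\\
$5\sigma$, $N_B=0$, exact $p$-value & -- & 30.2 & 0.0018 & 35\\
$5\sigma$, $N_B=3$ & 0.003 & 41.3 & 0.0021 & 32\\
95\% CL exclusion, $N_B=0$ & 0.0019 & 6.9 & 0.00085 & --\\
\hline
\end{tabular}
\caption{Reach at 100 TeV with 30 ab$^{-1}$ under assumptions (A) and (B), for either sign of $g$. The last two entries of the counting column are rescaled from the first, using $S/\sqrt B$. The counting reach $|g|=0.003$ corresponds to $\Lambda_{UV}=27$ TeV.}
\label{tab}
\end{table}

The results are listed in Table~\ref{tab}. The discovery reach improves by a factor $\sqrt{86.3/25}=1.86$, which does not depend on the rounding of $g_\pm$. For $N_B=0$, our bound on the reach falls with the integrated luminosity as $\mathcal L^{-1/2}$, while the counting reach falls as $\mathcal L^{-1/4}$. The counting analysis would need about 360~ab$^{-1}$ to reach $|g|=0.0016$.

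The gain does not require assumptions (A) and (B) to hold for the whole sample. Equation~\eqref{main} applies to any region in $\xi$ where (A) holds. For $N_B=0$, it improves on the counting reach as soon as the $N_D$ of that region exceeds $16\%$ of the total $N_2$. The value under (A) and (B) is at least $55\%$.

\section{Two-parameter analysis and the sign of the coupling}
\label{sec:two}

We now allow a small deviation $\delta g_{V,a2}=g_{V,a2}-1$. It adds $\delta g_{V,a2}\,\eta^{\mu\nu}$ to $H^{\mu\nu}$. For $|\delta g_{V,a2}|\ll1$, its only effect on \eqref{amp} is the shift $K_V\to K_V-\delta g_{V,a2}\,s$. A modified Higgs self-coupling likewise shifts only $K_V$. In both cases $\nu_VL$ is replaced by another real number that does not depend on the azimuths.

This shows why the jet separation $\Delta$ alone is a poor probe of the sign. After averaging over $\Sigma$, the only term linear in $g$ is $2\rho X_L\cos\Delta$. It is suppressed by $m_W^2/(Q_1Q_2)$ for hard jets, and $\delta g_{V,a2}$ can reverse its sign.

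The interference with the transverse SM amplitude has neither problem, but it requires the Higgs azimuth. At fixed $\xi$ and for $n_B=0$, define
\begin{equation}
\mathcal A=\frac{n(\cos\Delta\cos\Sigma>0)-n(\cos\Delta\cos\Sigma<0)}{n(\cos\Delta\cos\Sigma>0)+n(\cos\Delta\cos\Sigma<0)} .
\end{equation}
Only the term $-2\rho X_T\cos\Sigma\cos\Delta$ of \eqref{density} contributes to the numerator. Using $\av{|\cos\Delta\cos\Sigma|}=4/\pi^2$ and \eqref{XT}, we find
\begin{equation}
\mathcal A=-\frac8{\pi^2}\,\frac{\rho X_T}{n_0+n_2},\qquad
|\mathcal A|\ge\frac{8\sqrt3}{\pi^2}\,D\,\frac{\sqrt{n_Tn_2}}{n_0+n_2}.
\label{asym}
\end{equation}
Here $n_0$ includes the modified longitudinal amplitude.

The asymmetry has the sign of $-g$ at every $\xi$, for any value of $K_V$. Where $n_2=n_T\gg n_L$, its magnitude is at least $0.70\,D$. This occurs for hard jets near $m_{hh}=m_W\sqrt{2/|g|}$, which is about 3 TeV for $|g|=0.0016$.

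Consider any competing hypothesis whose transverse coupling is zero or has the opposite sign. Its values of $\delta g_{V,a2}$, the self-coupling, the parton densities and $\varepsilon(\xi)$ may all be refitted. By \eqref{asym}, its asymmetry differs from $\mathcal A$ by at least $|\mathcal A|$ at every $\xi$. Pinsker's inequality for the two bins then bounds the significance with which it is rejected:
\begin{equation}
Z_{\rm sign}^2\ge\int d\xi\,(n_0+n_2)\,\mathcal A^2\ge\frac{192}{\pi^4}\int d\xi\,D^2\,\frac{n_Tn_2}{n_0+n_2}.
\label{sign}
\end{equation}
For $g\ne0$ the right-hand side is positive and proportional to the luminosity. The two-fold ambiguity of Ref.~\cite{K2} is thus removed by measuring $\Sigma$. Unlike \eqref{flat}, the bound \eqref{sign} depends on the overlap of the SM and signal spectra, so we cannot evaluate it from the published yields.

\section{Discussion and conclusions}
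\label{sec:conc}

We have shown that SM Higgs pairs need not limit the search for the operator $h^2W^a_{\mu\nu}W^{a,\mu\nu}$ in VBF. Where the SM rate is small, the new events are visible as an excess. Where it is large, the interference modulates the angle $\psi$ with an amplitude of at least $2D\sqrt{n_0n_2}$. Equation~\eqref{main} covers both regimes and the transition between them. With the yields of Ref.~\cite{K2}, it improves the $5\sigma$ reach at 100 TeV from $0.003$ to $0.0016$.

The inequalities are proved for the leading-power distribution \eqref{density}. The numbers in Table~\ref{tab} are projections that rest on the following further points.

First, we have not bounded power corrections, QCD radiation or detector resolution. The signal is distributed as $dQ_i^2/Q_i^2$ for $Q_i\gg m_V$, so the share of events with $Q_i\sim k_T$ is suppressed only logarithmically. Kinematic effects are known to dominate the SM azimuthal correlations at the LHC~\cite{Nakamura}, and the expansion is intended for the multi-TeV Higgs pairs of a 100 TeV machine.

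Second, the decision tree of Ref.~\cite{K2} has no azimuthal angle among its inputs, but it does use the jet energies and $m_{hh}$. It may therefore violate (B). In that case \eqref{main} still applies, with $N_D$ taken from the selected signal sample.

Third, we have adopted the vanishing reducible background of Ref.~\cite{K2} and, except in \eqref{sign}, neglected systematic errors. The guaranteed gain over counting disappears at about 25 reducible events. We claim no improvement at the LHC, where that sample contains at most four SM events.

Finally, $\Lambda_{UV}$ is the two-body scale \eqref{unit}, which we quote for comparison with Ref.~\cite{K2}. Amplitudes with more particles can imply a lower cutoff~\cite{Abu}. Since \eqref{main} was derived point by point in $\xi$, it remains valid with any upper cut on $m_{hh}$.

Our bound allows for the least favorable mass spectrum and the least favorable mixture of helicities. A simulation of the joint distribution of $m_{hh}$, $\Delta$ and $\Sigma$ would show how much further the actual reach extends, and would provide the overlap integral in \eqref{sign}.

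\end{document}
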